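\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\ft{\mathfrak{t}}
\def\fz{\mathfrak{z}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\E{\mathrm{E}}
\def\F{\mathrm{F}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The Hyperspherical Radius of Compact Symmetric Spaces]
{The Hyperspherical Radius and the K-Area of Compact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first eigenvalue of the Dirac operator bounds the hyperspherical radius of a spin manifold from above. We compute this radius exactly, together with its area version and Gromov's K-area, for every irreducible simply connected compact symmetric space other than $\SU(2m+1)/\SO(2m+1)$, and for every flag manifold of a simple group with its standard metric. For inner spin symmetric spaces, this gives the optimal curvature bound under which twisted Dirac operators have index zero.
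\end{abstract}

\maketitle

\section{Introduction}

The Dirac operator is the main tool for bounding the size of a manifold of positive scalar curvature. Let $M$ be a closed oriented Riemannian manifold of dimension $n\geq 2$. Following M.~Gromov \cite{Gro96,Gro19}, its size can be measured in three ways.

\begin{itemize}
\item The \emph{hyperspherical radius} $\Rad(M)$ is the supremum of the radii $r$ for which there is a smooth $1$-Lipschitz map $M\to S^n(r)$ of nonzero degree.
\item The radius $\Rad_2(M)$ is defined in the same way with area non-increasing maps.
\item Let $B$ be a closed manifold, and $E$ a Hermitian bundle with unitary connection over $M\times B$. Denote by $\|R^E\|$ the maximum of the operator norm of $R^E(X,Y)$ over orthonormal pairs tangent to $M$. Call $E$ \emph{essential} if some polynomial in its Chern classes has a nonzero component in $H^n(M;\bQ)\otimes H^*(B;\bQ)$. Let $k(M)$ be the infimum of $\|R^E\|$ over all $B$ and all essential $E$. If $n$ is even and $B$ is required to be a point, the inverse of this infimum is the \emph{K-area}, or K-cowaist, of $M$.
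\end{itemize}

Consider an irreducible compact symmetric space $M=G/K$ with its standard metric, given by the negative of the Killing form. If $M$ is spin, M.~Llarull's theorem \cite{Lla} gives $\Rad_2(M)^2\leq 2(n-1)$. For $\Rad(M)$, this bound is now known without the spin assumption \cite{WWXZ}. C.~B\"ar \cite{Bar} proved the stronger inequality
\[
\Rad(M)\leq \frac{n}{2|\lambda_1|}\,,
\]
where $\lambda_1$ is the first eigenvalue of the Dirac operator. J.-L.~Milhorat computed $\lambda_1$ for inner spaces in \cite{Mil05} and for outer spaces in \cite{Mil19}. The sharp scalar curvature comparison for spin maps \emph{to} a symmetric space was recently obtained in \cite{CLTZ}. We determine here the sharp constants for maps \emph{from} a symmetric space to the sphere.

\begin{thm}\label{main}
Let $M$ be a simply connected compact symmetric space, and $\kappa$ the maximum of its sectional curvature. Assume that $\kappa$ is attained on an irreducible factor which is not of the form $\SU(2m+1)/\SO(2m+1)$. Then
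\[
\Rad(M)=\Rad_2(M)=\frac{1}{\sqrt{\kappa}}\,,\qquad k(M)=\frac{\kappa}{2}\,.
\]
If $n$ is even, the K-area of $M$ is $2/\kappa$.

The same conclusions hold for $M=G/H$ with its standard metric, if $G$ is compact and simple, $H$ is connected of maximal rank, and some long root of $G$ is not a root of $H$. This includes all flag manifolds of $G$.
\end{thm}

No spin assumption is needed. The values for the standard metric are listed below, $h^\vee$ being the dual Coxeter number of $G$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|}
\hline
Space & $\Rad^2=\Rad_2^2=1/(2k)$\\
\hline
$S^{2m}$ ($m\geq 2$), \ $\Sp(p+q)/\Sp(p)\times\Sp(q)$, \ $\F_4/\Spin(9)$ & $2h^\vee$\\
Other inner spaces, flag manifolds & $h^\vee$\\
\hline
$\SU(2m)/\SO(2m)$ & $2m$\\
$\SU(2m)/\Sp(m)$ & $4m$\\
$\SO(2p+2q+2)/\SO(2p+1)\times\SO(2q+1)$, \ $p,q\geq 1$ & $2(p+q)$\\
$S^{2q+1}$, \ $q\geq 2$ & $4q$\\
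$\E_6/\F_4$ & $24$\\
$\E_6/\Sp(4)$ & $12$\\
\hline
Simply connected simple group $G$ & $4h^\vee$\\
\hline
\end{tabular}
\end{center}

\medskip
For comparison, B\"ar's inequality with the eigenvalues of \cite{Mil19} bounds $\Rad^2$ by about $44$ for $\E_6/\F_4$, by about $60$ for $\E_6/\Sp(4)$, and by a quantity asymptotic to $3m^2$ for $\SU(2m)/\SO(2m)$.

For inner spaces, the method controls every Chern class.

\begin{thm}\label{index}
Let $M$ be an irreducible simply connected compact inner symmetric space. If a Hermitian bundle $E$ over $M$ satisfies $\|R^E\|<\kappa/2$, all its rational Chern classes of positive degree vanish. If $M$ is spin, the Dirac operator twisted by $E$ then has index zero, whereas for every $\varepsilon>0$ some bundle with $\|R^E\|\leq\kappa/2+\varepsilon$ gives index $\pm1$.
\end{thm}

For the standard metric, the usual estimate of the curvature term in the Lichnerowicz formula gives this vanishing only for $\|R^E\|<1/(4(n-1))$.

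We have not been able to compute the three invariants for $\SU(2m+1)/\SO(2m+1)$, the only non-spin family of outer spaces. There we obtain the exact radius for maps of odd degree, and $\Rad$ up to a factor $2/\sqrt3$ (Proposition~\ref{exc}).

The lower bound for $\Rad$ is a standard consequence of Rauch's theorem, see \cite{Bau,Gro19}. The new part is the opposite inequality, which we get by testing bundles on S.~Helgason's spheres of maximal curvature \cite{Hel}. Estimating holonomy by area is Gromov's approach to the K-area in \cite{Gro96}. The result is known for spheres. For Hermitian spaces it is a metric analogue of the classical technique of restricting bundles to lines, and may be familiar to experts. Spheres joining the Weyl translates of a point go back to \cite{BS}, and averaging was used on almost flat connections in \cite{GKR}.

\section{Preliminaries for the proof}

Cohomology has rational coefficients, and $\omega$ denotes the orientation class of $M$.

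\subsection{Reduction to an estimate for bundles}

\begin{lem}\label{chain}
If $M$ has sectional curvature at most $\kappa$ and injectivity radius at least $\pi/\sqrt\kappa$, then
\[
\frac1\kappa\leq\Rad(M)^2\leq\Rad_2(M)^2\leq\frac{1}{2k(M)}\,.
\]
For $n$ even, the last inequality still holds if $B$ is required to be a point.
\end{lem}

\begin{proof}
On a ball of radius $\pi/\sqrt\kappa$ in $M$, compose the inverse of the exponential map with the exponential map of $S^n(1/\sqrt\kappa)$ at the north pole. Send the rest of $M$ to the south pole. This map has degree $\pm1$ and is $1$-Lipschitz by Rauch's theorem. It can be approximated by smooth $(1+\varepsilon)$-Lipschitz maps, which gives the first inequality. The second one is clear.

On an even-dimensional sphere of radius $r$, the half-spinor bundle $\Sigma^+$ has curvature norm $1/(2r^2)$, and the integral of its Chern character is $\pm1$. Let $f:M\to S^n(r)$ be area non-increasing of nonzero degree. If $n$ is even, $f^*\Sigma^+$ is essential, with curvature norm at most $1/(2r^2)$.

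If $n$ is odd, move the parallels of $S^{n+1}(r)$ from one pole to the other, and come back through constant maps. This gives a smooth map $S^n(r)\times S^1\to S^{n+1}(r)$ of degree $\pm1$, which is $1$-Lipschitz in the first variable. Compose it with $f\times\mathrm{id}$, and pull back $\Sigma^+$ to $M\times S^1$.
\end{proof}

In a simply connected compact symmetric space, the cut locus of a point is its first conjugate locus \cite{Cri}. Hence Lemma~\ref{chain} applies, and Theorem~\ref{main} reduces to the assertion
\begin{equation}\label{goal}
\text{a bundle $E$ over $M\times B$ with $\|R^E\|<\kappa/2$ is not essential.}
\end{equation}
If $M=M_1\times M'$, a bundle which is essential for $M$ is essential for $M_1$, with parameter space $M'\times B$. So it suffices to prove \eqref{goal} for irreducible spaces.

\subsection{The maximal curvature}

Let $\fg=\fk\oplus\fp$ be the Cartan decomposition of $M=G/K$, the metric being induced by an invariant scalar product on $\fg$. Let $T_K$ be a maximal torus of $K$.

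\begin{lem}\label{kappa}
The number $\kappa$ is the largest squared norm of a weight of $T_K$ in $\fp_\bC$.
\end{lem}

\begin{proof}
The curvature of an orthonormal pair $X,Y\in\fp$ is $\|[X,Y]\|^2$, and $\|[X,Y]\|$ is the maximum of $\langle[Z,X],Y\rangle$ over the unit vectors $Z\in\fk$. Thus $\sqrt\kappa$ is the maximum of the operator norm of $\ad Z$ on $\fp$. Every such $Z$ is conjugate to a vector of $\ft_K$.
\end{proof}

\subsection{Parallel transport on a round sphere}

Let $S$ be a round sphere of dimension at least $2$ and curvature $\kappa$. Fix $x\in S$, with antipode $\bar x$, and set $\ell=\pi/\sqrt\kappa$. For a unit vector $v\in T_xS$, let $\gamma_v:[0,\ell]\to S$ be the geodesic with initial velocity $v$. Given a bundle $E$ over $S\times B$, let
\[
\tau_v:E_{(x,b)}\longrightarrow E_{(\bar x,b)}
\]
be the parallel transport along $\gamma_v\times\{b\}$.

\begin{lem}\label{hol}
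Assume that $\|R^E\|<\kappa/2$.
\begin{description}
\item[H1] The average of $\tau_v$ over all unit vectors $v$ is invertible.
\item[H2] The bundle $E$ is isomorphic to the pull-back to $S\times B$ of its restriction to $\{x\}\times B$.
\end{description}
\end{lem}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{Spheres attached to roots}\label{roots}

Let $G$ be compact and connected, $H$ a closed connected subgroup, and $\fm=\fh^\perp$. Equip $M=G/H$ with the metric induced by the invariant scalar product. Choose maximal tori $T_H\subset T$ of $H$ and $G$, and let $\pi:G/T_H\to M$ be the projection.

For a root $\alpha$ of $G$, write $\fm_\alpha=\fg\cap(\fg_\alpha\oplus\fg_{-\alpha})$. We say that $\alpha$ is \emph{transverse} if
\[
\fm_\alpha\subset\fm\quad\text{and}\quad[\fm_\alpha,\fm_\alpha]\subset\ft_H\,.
\]
The homomorphism $\SU(2)\to G$ associated with such a root induces an isometric immersion $\iota_\alpha:\SU(2)/\mathrm{U}(1)\to M$. By Lemma~\ref{kappa}, its domain is the $2$-sphere of curvature $\|\alpha\|^2$.

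For a unit vector $v_0\in\fm_\alpha$, the element $n_\alpha=\exp(\pi v_0/\|\alpha\|)$ represents the reflection $s_\alpha$, and the two poles of the sphere are sent to $eH$ and $n_\alpha H$. The coroot direction lies in $\ft_H$, so $n_\alpha$ normalizes $T_H$. It therefore defines a diffeomorphism
\[
r_\alpha:G/T_H\longrightarrow G/T_H\,,\qquad gT_H\longmapsto gn_\alpha T_H\,.
\]

\begin{lem}\label{iso}
Let $\alpha$ be transverse, and let $E$ be a bundle over $M\times B$ with $\|R^E\|<\|\alpha\|^2/2$. Then $\pi^*E$ and $r_\alpha^*\pi^*E$ are isomorphic over $G/T_H\times B$.
\end{lem}

\begin{proof}
For $g\in G$ and $b\in B$, average the parallel transports along the curves
\[
t\longmapsto \big(g\exp(tv)H,\,b\big)\,,\qquad 0\leq t\leq\pi/\|\alpha\|\,,
\]
over the unit vectors $v\in\fm_\alpha$. By \textbf{H1}, applied to the pull-back of $E$ by $g\circ\iota_\alpha$, the result is an isomorphism $E_{(gH,b)}\to E_{(gn_\alpha H,b)}$. It is continuous in $(g,b)$. Since $T_H$ acts on $\fm_\alpha$ by rotations, it depends only on $gT_H$ and $b$.
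\end{proof}

\begin{lem}\label{moved}
If the transverse root $\alpha$ is not proportional on $\ft_H$ to a root of $H$, then $r_\alpha^*\pi^*\omega\neq\pi^*\omega$.
\end{lem}

\begin{proof}
For a weight $\lambda$ of $T_H$, let $c(\lambda)\in H^2(G/T_H)$ be the Chern class of the associated line bundle. Then $r_\alpha^*c(\lambda)=c(s_\alpha\lambda)$. Let $\beta_1,\ldots,\beta_d$ be the positive roots of $H$, and $\delta_H$ their half-sum. Integrate over the fibres of $\pi$ and use the degree formula for flag manifolds, which is the leading term of Weyl's dimension formula. This gives
\[
P(\lambda):=\int_{G/T_H}\pi^*\omega\cdot c(\lambda)^d
=\int_{H/T_H}c(\lambda)^d
=\pm\, d!\prod_{j=1}^d\frac{\langle\lambda,\beta_j\rangle}{\langle\delta_H,\beta_j\rangle}\,.
\]
The determinant of $\Ad(n_\alpha)$ is $1$ on $\fg$ and $-1$ on $\ft_H$. Hence it is $-1$ on $\fg/\ft_H$, and $r_\alpha$ reverses the orientation.

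If $r_\alpha^*$ fixed $\pi^*\omega$, we would therefore have $P(s_\alpha\lambda)=-P(\lambda)$ for every $\lambda$. The polynomial $P$ would then be divisible by $\langle\lambda,\alpha\rangle$, and $\alpha$ would be proportional to some $\beta_j$.
\end{proof}

\begin{prop}\label{crit1}
If there is a transverse root $\alpha$ with $\|\alpha\|^2=\kappa$ which is not proportional on $\ft_H$ to a root of $H$, then \eqref{goal} holds.
\end{prop}

\begin{proof}
Write a polynomial in the Chern classes of $E$ as $\sum_j u_j\otimes b_j$, where $(b_j)$ is a basis of $H^*(B)$. By Lemma~\ref{iso}, $r_\alpha^*\pi^*u_j=\pi^*u_j$ for each $j$. The component of degree $n$ of $u_j$ is a multiple of $\omega$, so it vanishes by Lemma~\ref{moved}.
\end{proof}

\subsection{Spheres detected by primitive classes}\label{prim}

We use the following classical description, see \cite[Ch.~XI]{GHV}. For the pairs below, $H^*(G/K)$ injects into $H^*(G)$. Its image is the exterior algebra on primitive classes $x_1,\ldots,x_r$, of the degrees indicated.
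\[
\begin{array}{ll}
(\SU(2m),\Sp(m)) & 5,9,\ldots,4m-3,\\
(\SU(2m+1),\SO(2m+1))\quad & 5,9,\ldots,4m+1,\\
(\E_6,\F_4) & 9,17.
\end{array}
\]
The same holds for a simple group $G$ and $K=\{e\}$, with $\deg x_1=3$. In each case $\deg x_1<\deg x_i$ for $i>1$.

\begin{lem}\label{differ}
For one of these pairs, let $L\subset G$ be a closed connected subgroup on which $x_1$ restricts to a nonzero class. Then the maps $G\times L\to M$ given by $(g,l)\mapsto glK$ and $(g,l)\mapsto gK$ pull back $\omega$ to different classes.
\end{lem}

\begin{proof}
Up to a common nonzero factor, the two classes are
\[
\prod_{i=1}^r\big(x_i\otimes1+1\otimes x_i|_L\big)\qquad\text{and}\qquad x_1\cdots x_r\otimes1\,.
\]
In $H^*(G)\otimes H^{\deg x_1}(L)$, the first has the nonzero component $\pm x_2\cdots x_r\otimes x_1|_L$, and the second has component zero.
\end{proof}

\begin{prop}\label{crit2}
If moreover the orbit $S=L/(L\cap K)$ is a round sphere of curvature $\kappa$, then \eqref{goal} holds.
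\end{prop}

\begin{proof}
Pull back $E$ to $S\times(G\times B)$ by $(y,g,b)\mapsto(gy,b)$, and apply \textbf{H2} with parameter space $G\times B$. It follows that the two maps of Lemma~\ref{differ} pull back $E$ to isomorphic bundles over $G\times L\times B$. We conclude as in Proposition~\ref{crit1}.
\end{proof}

\section{The inner symmetric spaces and the flag manifolds}

\subsection{Inner symmetric spaces}

Here $T_K=T$, and each root is either compact or non-compact. The non-compact roots are the weights of $\fp_\bC$, and they are transverse. By Lemma~\ref{kappa}, a longest one satisfies $\|\alpha\|^2=\kappa$. It is not proportional to a compact root, because the root system of $G$ is reduced. Proposition~\ref{crit1} now gives \eqref{goal}.

\subsection{The index of twisted Dirac operators}

\begin{lem}\label{gen}
The Weyl group $W_G$ is generated by $W_K$ and the reflections in the longest non-compact roots.
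\end{lem}

\begin{proof}
Let $W'$ be the group they generate. If all non-compact roots have the same length, $W'$ contains every reflection. Otherwise, some non-compact root $\alpha$ is long.

Let $\beta\neq\pm\alpha$ be a root with $\langle\beta,\alpha\rangle\neq0$. Then $s_\alpha\beta=\beta\pm\alpha$, so one of $\beta$ and $s_\alpha\beta$ is compact. Thus $s_\beta\in W'$. Hence $W'$ contains the group $W''$ generated by the reflections in the roots not orthogonal to $\alpha$.

Reflections in roots orthogonal to $\alpha$ normalize $W''$, so $W''$ is normal in $W_G$. The roots of a given length form one $W_G$-orbit, and they span the dual of $\ft$. So one of them is not orthogonal to $\alpha$, and $W''$ contains the reflections in all of them. Therefore $W''=W_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{index}]
Let $u$ be a Chern class of $E$. The class $\pi^*u\in H^*(G/T)$ is fixed by $W_K$. By Lemmas~\ref{iso} and~\ref{gen}, it is fixed by $W_G$. Now $H^*(G/T)^{W_G}=H^0(G/T)$, and $\pi^*$ is injective. Hence $u=0$ in positive degree.

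If $M$ is spin, the index is then $\operatorname{rank}(E)\,\widehat A(M)$, which vanishes by Lichnerowicz's theorem. On the other hand, the proof of Lemma~\ref{chain} provides bundles $f^*\Sigma^+$, with $\deg f=\pm1$, whose curvature norm is at most $\kappa/2+\varepsilon$. Their Chern character is $\operatorname{rank}(\Sigma^+)\pm\omega$, so their index is $\pm1$.
\end{proof}

\subsection{Homogeneous spaces of maximal rank}

Let $M=G/H$ be as in the second part of Theorem~\ref{main}, and let $\alpha$ be a long root which is not a root of $H$. For a flag manifold, one may take the highest root.

\begin{lem}
The maximal curvature of $M$ is $\kappa=\|\alpha\|^2$, and its injectivity radius is at least $\pi/\sqrt\kappa$.
\end{lem}

\begin{proof}
For every $X\in\fg$, the operator norm of $\ad X$ is at most $\|\alpha\|\,\|X\|$. Thus the curvature of an orthonormal pair in $\fm$ satisfies
\[
\|[X,Y]_\fh\|^2+\tfrac14\|[X,Y]_\fm\|^2\leq\|\alpha\|^2\,,
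\]
with equality on $\fm_\alpha$. By Klingenberg's lemma, it remains to show that closed geodesics have length at least $2\pi/\|\alpha\|$.

Let $X\in\fm$ be nonzero with $h=\exp X\in H$. The element $h$ lies in a maximal torus $T'$ of $H$, which is also maximal in $G$. The subalgebra $\fz$ fixed by $\Ad(h)$ contains $X$ and $\ft'$. As $X\notin\ft'$, the restriction of $\ad X$ to $\fz$ is nonzero. Its exponential is the identity, so it has a nonzero eigenvalue in $2\pi i\bZ$. Hence $\|\alpha\|\,\|X\|\geq2\pi$.
\end{proof}

The root $\alpha$ is transverse and not proportional to a root of $H$. So Lemma~\ref{chain} and Proposition~\ref{crit1} prove the second part of Theorem~\ref{main}.

\section{The spaces $\SU(2m)/\SO(2m)$, $\E_6/\Sp(4)$ and the odd Grassmannians}

The irreducible outer spaces of type I are $\SU(2m+1)/\SO(2m+1)$ and those in the middle part of the table, see \cite{Mil19}. In this section, $M$ is $\SU(2m)/\SO(2m)$, $\E_6/\Sp(4)$, or $\SO(2p+2q+2)/\SO(2p+1)\times\SO(2q+1)$ with $p,q\geq1$.

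All roots of $G$ have the same length, and we normalize their squared norm to be $2$. We need three facts from the description of the roots in \cite[\S\S 2, 3, 5, 7]{Mil19}.
\begin{enumerate}
\item There are roots whose root space lies in $\fp_\bC$, and they vanish on $\ft\cap\fp$.
\item Every root of $K$ is the restriction to $\ft_K$ of a root of $G$ whose root space does not lie in $\fp_\bC$.
\item The roots of $K$ have squared norm $1$ or $2$.
\end{enumerate}

\begin{lem}
A root $\alpha$ as in \textup{(1)} is transverse, satisfies $\|\alpha\|^2=\kappa$, and is not proportional to a root of $K$.
\end{lem}

\begin{proof}
Transversality follows from (1). The nonzero weights of $\fp_\bC$ are restrictions of roots of $G$, so none is longer than $\alpha$. Lemma~\ref{kappa} gives $\kappa=\|\alpha\|^2$.

Suppose that $\beta|_{\ft_K}=c\,\alpha$ is a root of $K$, with $\beta$ as in (2). Then $2c=\langle\beta,\alpha\rangle$ is an integer, and $2c^2\in\{1,2\}$ by (3). Thus $c=\pm1$. This forces $\beta=\pm\alpha$, which contradicts (2).
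\end{proof}

Proposition~\ref{crit1} gives \eqref{goal} for these spaces.

\section{The Lie groups, the odd spheres, $\SU(2m)/\Sp(m)$ and $\E_6/\F_4$}

For a sphere, \eqref{goal} follows directly from \textbf{H2}. In the other cases we give a subgroup $L$ to which Proposition~\ref{crit2} applies.

\subsection{Lie groups}

Let $M=G$ be simple and simply connected, and let $L\simeq\SU(2)$ be the subgroup of a long root $\alpha$. The curvature of an orthonormal pair is $\frac14\|[X,Y]\|^2\leq\frac14\|\alpha\|^2$, with equality on $L$. The class $x_1$ is represented by a multiple of the form $\langle[X,Y],Z\rangle$, which restricts to a volume form on $L$.

\subsection{The space $\SU(2m)/\Sp(m)$}

Take the subgroup $L=\SU(4)$ acting on a quaternionic plane. Its orbit is the totally geodesic sphere $\SU(4)/\Sp(2)=S^5$. The nonzero weights of $\fp_\bC$ are the short roots of $\Sp(m)$, and those of this sphere are the short roots of $\Sp(2)$. By Lemma~\ref{kappa}, it has curvature $\kappa$. The primitive class of degree $5$ of $\SU(2m)$ restricts to that of $\SU(4)$.

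\subsection{The space $\E_6/\F_4$}

Let $\E_6$ act on the complexified exceptional Jordan algebra $\bC^{27}$, with $\F_4$ the stabilizer of the unit. Let $L=\Spin(10)$ be the stabilizer of a real primitive idempotent. It is invariant under the involution, which is complex conjugation, and $L\cap\F_4=\Spin(9)$. So its orbit is a totally geodesic sphere $S^9$. The group $\Spin(9)$ contains a maximal torus of $\F_4$, and the nonzero weights of $\fp_\bC$ are the short roots of $\F_4$. By Lemma~\ref{kappa}, this sphere has curvature $\kappa$.

Primitive classes of degree $9$ correspond, naturally in the group, to invariant polynomials of degree $5$ modulo decomposable ones. For $\E_6$ this space has dimension one. Under $L$, the module $\bC^{27}$ is the sum of the trivial module, the vector module and a half-spin module. On a Cartan subalgebra of $L$, the sum of the fifth powers of its weights is therefore, up to sign,
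\[
\sum_{\substack{\epsilon_i=\pm1\\ \epsilon_1\cdots\epsilon_5=1}}
\Big(\frac{\epsilon_1t_1+\cdots+\epsilon_5t_5}{2}\Big)^5=60\,t_1t_2t_3t_4t_5\,.
\]
This is a nonzero multiple of the Pfaffian, which is indecomposable. Hence $x_1|_L\neq0$.

\medskip
This completes the proof of Theorem~\ref{main}. For the standard metric, a long root has squared norm $1/h^\vee$. The table follows from the values of $\kappa$ found above and from Lemma~\ref{kappa}.

\section{The symmetric space $\SU(2m+1)/\SO(2m+1)$}

In this space each transverse root is twice a root of $K$, so Lemma~\ref{moved} does not apply.

\begin{prop}\label{exc}
Let $M=\SU(N)/\SO(N)$, with $N\geq3$ odd. Then
\[
\frac1{\sqrt\kappa}\leq\Rad(M)\leq\frac{2}{\sqrt{3\kappa}}\,.
\]
Moreover, every $1$-Lipschitz map $f:M\to S^n(r)$ with $r>1/\sqrt\kappa$ has even degree.
\end{prop}

\begin{proof}
The lower bound is Lemma~\ref{chain}. For the upper bound, use the scalar product $-\operatorname{tr}(XY)$, for which $\kappa=2$, and take $L=\SU(3)$. The class $x_1$, of degree $5$, is nonzero on $L$.

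Every point of the orbit $\SU(3)/\SO(3)$ can be written $a\exp(iD)K$, where $a\in\SO(3)$ and $D$ is a real traceless diagonal $3\times3$ matrix whose entries differ by at most $\pi$. These matrices form a hexagon whose vertices have norm $2\pi/\sqrt6$. So the orbit lies within distance $2\pi/\sqrt{3\kappa}$ of $eK$.

If $r>2/\sqrt{3\kappa}$, the points $f(glK)$ and $f(gK)$ are thus never antipodal. The two maps of Lemma~\ref{differ} become homotopic after composition with $f$, and so $\deg f=0$.

For the last assertion, view $M$ as the set of Lagrangian subspaces $\Lambda=g\bR^N$, $g\in\SU(N)$. Let $Q$ be the manifold of isotropic real $(N-2)$-planes in $\bC^{N-1}\subset\bC^N$. Then
\[
Q=\mathrm{U}(N-1)/\big(\mathrm{O}(N-2)\times\mathrm{U}(1)\big)\,,\qquad \dim Q=\frac{N^2+N-6}{2}=n-2\,.
\]
The set $Z=\{(I,\Lambda)\in Q\times M\,;\,I\subset\Lambda\}$ is a bundle over $Q$. Its fibres are translates of $\SU(2)/\SO(2)$, hence spheres of curvature $\kappa$. The projection $e:Z\to M$ is a diffeomorphism over the nonempty open set of subspaces transverse to $\bC^{N-1}$, where necessarily $I=\Lambda\cap\bC^{N-1}$. So $e$ has degree one modulo $2$.

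Set $c=1/(r\sqrt\kappa)<1$. For $I\in Q$, let $b(I)\in\bR^{n+1}$ be the average of $f$ over the fibre $Z_I$. For $y\in Z_I$,
\[
\langle f(y),b(I)\rangle\geq r^2\int_{Z_I}\cos\big(c\,\angle(y,z)\big)\,dz
>r^2\int_{Z_I}\cos\angle(y,z)\,dz=0\,,
\]
where $dz$ is the uniform probability measure. Hence $f\circ e$ is homotopic to $r\,b/|b|$, which factors through $Q$. As $\dim Q<n$, the degree of $f\circ e$ modulo $2$ is zero.
\end{proof}

We do not know whether a map of nonzero even degree can reach a radius larger than $1/\sqrt\kappa$.

\section{Appendix}

\subsection{Proof of Lemma~\ref{hol}}

Choose $0<c<1$ with $\|R^E\|\leq c\kappa/2$. Fix $b\in B$ and a unit vector $u\in E_{(x,b)}$. Let $v(s)$ be a unit speed curve in the unit sphere of $T_xS$, and let $\xi(s,t)$ be the parallel transport of $u$ along $\gamma_{v(s)}$ up to time $t$. Then
\[
\nabla_s\xi(s,0)=0\,,\qquad \nabla_t\nabla_s\xi=R^E(\partial_t,\partial_s)\,\xi\,.
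\]
The Jacobi field $\partial_s$ has length $\sin(\sqrt\kappa\,t)/\sqrt\kappa$. Therefore
\[
\Big|\frac{d}{ds}\,\tau_{v(s)}u\Big|=|\nabla_s\xi(s,\ell)|
\leq\frac{c\kappa}{2}\int_0^\ell\frac{\sin(\sqrt\kappa\,t)}{\sqrt\kappa}\,dt=c\,.
\]
Since $\dim S\geq2$, any two unit vectors $v,w\in T_xS$ are joined by an arc of length $\angle(v,w)$. Measuring angles with the real part of the Hermitian product, we obtain
\begin{equation}\label{angle}
\angle(\tau_vu,\tau_wu)\leq c\,\angle(v,w)\,.
\end{equation}

\begin{description}
\item[H1] By \eqref{angle},
\[
\Big|\int\tau_vu\,dv\Big|^2\geq\iint\cos\big(c\,\angle(v,w)\big)\,dv\,dw
>\iint\cos\angle(v,w)\,dv\,dw=0\,.
\]
So the average is injective, hence invertible.

\item[H2] Fix a unit vector $v_0\in T_xS$. By \eqref{angle}, the unitary map $\tau_{v_0}^{-1}\tau_v$ moves each unit vector by an angle at most $c\pi$. Thus $-1$ is not an eigenvalue, and its principal logarithm $A_v$ is continuous in $(v,b)$. Define a map $E_{(x,b)}\to E_{(\gamma_v(t),b)}$ by applying $\exp(-tA_v/\ell)$ and then transporting along $\gamma_v$. For every $v$, it equals the identity at $t=0$ and $\tau_{v_0}$ at $t=\ell$. It therefore defines a continuous bundle isomorphism over $S\times B$. \qed
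\end{description}

\begin{thebibliography}{WWXZ26}

\bibitem[B\"ar24]{Bar} C.~B\"ar, \emph{Dirac eigenvalues and the hyperspherical radius}, arXiv:2407.21704.

\bibitem[Bau91]{Bau} H.~Baum, \emph{An upper bound for the first eigenvalue of the Dirac operator on compact spin manifolds}, Math. Z. \textbf{206} (1991), 409--422.

\bibitem[BS58]{BS} R.~Bott and H.~Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. \textbf{80} (1958), 964--1029.

\bibitem[CLTZ26]{CLTZ} S.~Cecchini, S.~Lockman, T.~Tony and R.~Zeidler, \emph{Scalar curvature rigidity for compact symmetric spaces}, arXiv:2612.31341.

\bibitem[Cri62]{Cri} R.~Crittenden, \emph{Minimum and conjugate points in symmetric spaces}, Canad. J. Math. \textbf{14} (1962), 320--328.

\bibitem[GHV76]{GHV} W.~Greub, S.~Halperin and R.~Vanstone, \emph{Connections, Curvature, and Cohomology, Vol.~III}, Academic Press, 1976.

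\bibitem[Gro96]{Gro96} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, in Functional Analysis on the Eve of the 21st Century, Vol.~II, Birkh\"auser, 1996, 1--213.

\bibitem[Gro19]{Gro19} M.~Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem[GKR74]{GKR} K.~Grove, H.~Karcher and E.~Ruh, \emph{Jacobi fields and Finsler metrics on compact Lie groups with an application to differentiable pinching problems}, Math. Ann. \textbf{211} (1974), 7--21.

\bibitem[Hel66]{Hel} S.~Helgason, \emph{Totally geodesic spheres in compact symmetric spaces}, Math. Ann. \textbf{165} (1966), 309--317.

\bibitem[Lla98]{Lla} M.~Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. \textbf{310} (1998), 55--71.

\bibitem[Mil05]{Mil05} J.-L.~Milhorat, \emph{The first eigenvalue of the Dirac operator on compact spin symmetric spaces}, arXiv:math/0501410.

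\bibitem[Mil19]{Mil19} J.-L.~Milhorat, \emph{The first eigenvalue of the Dirac operator on compact outer spin symmetric spaces}, arXiv:1909.08283.

\bibitem[WWXZ26]{WWXZ} G.~Wang, J.~Wang, Z.~Xie and B.~Zhu, \emph{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds}, arXiv:2609.15907.

\end{thebibliography}

\end{document}
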